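\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert_1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[The Jung constant of $\ell_1^{4k+1}$]
  {A short proof of the upper bound for the Jung constant of $\ell_1^{4k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jung constant, Chebyshev radius, Hamming distance,
  cut metric, Hadamard matrix}

\begin{document}
\begin{abstract}
Xiao Li recently proved that $J(\ell_1^{4k+1})\le(4k-1)/(4k)$ for all
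$k\ge1$, using one argument for $k\ge2$ and a classification of cut
families for $k=1$.  We give a short proof that treats all $k$ at once.
It averages the distances between contact points, giving each pair a
weight proportional to the Hamming distance of its sign vectors minus
one.  In particular, the equality $J(\ell_1^5)=3/4$ needs no
enumeration.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ell_1^d$ be $\R^d$ with the norm $\norm{x}=|x_1|+\dots+|x_d|$.
The diameter and the Chebyshev radius of a nonempty bounded set
$A\subset\R^d$ are
\[
 \diam A=\sup_{x,y\in A}\norm{x-y},\qquad
 \rad A=\inf_{c\in\R^d}\sup_{x\in A}\norm{x-c},
\]
and the Jung constant $J(\ell_1^d)$ is the supremum of $\rad A$ over
sets of diameter one.  We give a new proof of the following theorem.

\begin{theorem}[Li {\cite[Theorem~1.1]{Li2026}}]\label{thm:main}
Let $k$ be a positive integer and let $D\ge0$.  If all distances in a
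nonempty set $A\subset\ell_1^{4k+1}$ are at most $D$, then some point
$c\in\R^{4k+1}$ satisfies
\[
 \norm{x-c}\le\frac{4k-1}{4k}D\qquad(x\in A).
\]
Hence $J(\ell_1^{4k+1})\le(4k-1)/(4k)$.
\end{theorem}

Section~\ref{sec:contact} extracts from a counterexample $4k+2$ distinct
sign vectors with sum zero.  Section~\ref{sec:cut} turns their inner
products into edge weights on a complete graph and bounds the weight of
every cut.  Section~\ref{sec:proof} integrates this bound over the level
sets of the coordinates.  The only outside results used are the
separation theorem and Carath\'eodory's theorem.

\begin{corollary}[{\cite[Corollary~1.2]{Li2026}}]\label{cor:hadamard}
Whenever $4k$ is the order of a Hadamard matrix,
$J(\ell_1^d)=(4k-1)/(4k)$ for $4k-1\le d\le4k+1$.
In particular, $J(\ell_1^5)=3/4$.
\end{corollary}

Dimensions $4k-1$ and $4k$ of the corollary go back to
Dol'nikov~\cite{Dolnikov1987}.  Ivanov conjectured the same value in
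dimensions $4k+1$ and $4k+2$; see \cite[\S15]{AlimovTsarkov2019} and
\cite[\S1]{Li2026}.  Li settled the first of these dimensions, and we do
not address the second.  Li's proof, the only earlier one known to us,
handles $k\ge2$ by a quadratic-form estimate that is too weak for $k=1$.
For $k=1$ it classifies the families of five balanced cuts on six points
and exhibits a separate weighting of the pairs for each of three types.

Several ingredients below come from that paper.  The contact reduction
is classical, and our version follows \cite[\S2]{Li2026}.  The parity
observation in Lemma~\ref{lem:cut} is the one in
\cite[Lemma~3.1]{Li2026}, and pair weights with large cut capacities are
used in \cite[\S5]{Li2026}.  Writing an $\ell_1$ metric in terms of cuts
is standard~\cite{DezaLaurent1997}, and summing pairwise distances one
coordinate at a time is Plotkin's method~\cite{Plotkin1960}.  What is new
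is the single formula~\eqref{eq:weights} for the weights.  It replaces
both the quadratic-form estimate and the six-point classification.

\section{Contact reduction}\label{sec:contact}

A \emph{sign vector} is an element of $\{-1,1\}^d$.  Note that
$\norm{x}=\max_\sigma\ip{\sigma}{x}$, where $\sigma$ runs over the sign
vectors.

\begin{lemma}\label{lem:contact}
Let $p\ge2$ and $d=2p-1$, and let $A\subset\R^d$ be nonempty and compact
with $\diam A\le1$.  The infimum defining $R=\rad A$ is attained.
If $R>1-1/(2p-2)$, there are distinct sign vectors
$\sigma_1,\dots,\sigma_{2p}$ and points $y_1,\dots,y_{2p}\in A$ such that
\begin{equation}\label{eq:contact}
 \sum_{i=1}^{2p}\sigma_i=0,\qquad
 \sum_{i=1}^{2p}\ip{\sigma_i}{y_i}=2pR.
\end{equation}
\end{lemma}

\begin{proof}
Put $h(\sigma)=\max_{x\in A}\ip{\sigma}{x}$.  The function
\[
 f(c)=\max_{x\in A}\norm{x-c}
     =\max_\sigma\bigl(h(\sigma)-\ip{\sigma}{c}\bigr)
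\]
is continuous and tends to infinity with $\norm{c}$, so it has a
minimum.  Translate $A$ so that the minimum occurs at $0$; the assertion
\eqref{eq:contact} is invariant under translation.  Then
$R=\max_\sigma h(\sigma)$.  Let $E=\{\sigma:h(\sigma)=R\}$.
If $0\notin\conv E$, some $v$ has $\ip{\sigma}{v}>0$ for all
$\sigma\in E$, and $f(\varepsilon v)<R$ for small $\varepsilon>0$, which
is impossible.  So by Carath\'eodory's theorem, $0$ is a convex
combination $\sum_{i=1}^q\alpha_i\sigma_i$ of $q\le d+1=2p$ distinct
elements of $E$.  Pick $y_i\in A$ with $\ip{\sigma_i}{y_i}=R$.
For each $j$,
\[
 R=\sum_i\alpha_i\ip{\sigma_i}{y_i-y_j}
  \le\sum_{i\ne j}\alpha_i=1-\alpha_j.
\]
If $R>1-1/(2p-2)$, it follows that every $\alpha_j$ is less than
$1/(2p-2)$.  In any one coordinate, each of the two signs carries total
weight $1/2$, and so occurs more than $p-1$ times.  As $q\le2p$, we get
$q=2p$, and each sign occurs exactly $p$ times in each coordinate.
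This gives~\eqref{eq:contact}.
\end{proof}

\section{A weighted inequality for cuts}\label{sec:cut}

\begin{lemma}\label{lem:cut}
Let $p\ge3$ be odd, let $d=2p-1$, and let
$\sigma_1,\dots,\sigma_{2p}\in\{-1,1\}^d$ be distinct with sum zero.
For $i\ne j$ and $S\subset\{1,\dots,2p\}$ define
\begin{equation}\label{eq:weights}
 w_{ij}=\frac{d-2-\ip{\sigma_i}{\sigma_j}}{d-1},\qquad
 w(S)=\sum_{i\in S,\ j\notin S}w_{ij}.
\end{equation}
Then $w_{ij}\ge0$, $\sum_{i<j}w_{ij}=pd$, and every $S$ satisfies
\begin{equation}\label{eq:cut}
 w(S)\ge\Bigl(p+\frac1p\Bigr)
        \Bigl\lVert\sum_{i\in S}\sigma_i\Bigr\rVert_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Distinct sign vectors have inner product at most $d-2$, so $w_{ij}\ge0$.
Put $s=|S|$ and $u=\sum_{i\in S}\sigma_i$.  Since
$\sum_{j\notin S}\sigma_j=-u$, we have
\begin{equation}\label{eq:identity}
 (d-1)\,w(S)=(d-2)\,s(2p-s)+\lVert u\rVert_2^2.
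\end{equation}
For $s=1$ this gives $w(\{i\})=d$, whence $\sum_{i<j}w_{ij}=pd$.

Let $t=\lVert u\rVert_\infty$.  This is an integer, and the two
expressions for $u$ show that $t\le s\le2p-t$.  In particular $t\le p$.

If $t=p$, then $s=p$ is odd, so all $d$ coordinates of $u$ are odd.
Thus $\lVert u\rVert_2^2\ge p^2+d-1$, and \eqref{eq:identity} gives
$w(S)\ge p^2+1=(p+1/p)t$.

If $t\le p-1$, we use $s(2p-s)\ge t(2p-t)$ and
$\lVert u\rVert_2^2\ge t^2$ in \eqref{eq:identity} to obtain
\[
 w(S)\ge t\,\frac{2p(d-2)-(d-3)t}{d-1}
     \ge t\,\frac{2p(d-2)-(d-3)(p-1)}{d-1}
     =t\Bigl(p+1-\frac2{d-1}\Bigr).
\]
Since $d\ge5$, the last factor is at least $p+1/2>p+1/p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $D=0$ is trivial.  After scaling and taking the closure, we may
assume that $D=1$ and that $A$ is compact.  Put $p=2k+1$, $d=2p-1$ and
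$R=\rad A$.  The radius is attained, so it suffices to show that
$R\le1-1/(2p-2)$.  Suppose not.  Take $\sigma_i$ and $y_i$ from
Lemma~\ref{lem:contact}, and define $w$ by~\eqref{eq:weights}.

Fix a coordinate $r$, and let $b=\min_i y_{ir}$ and
$S_\tau=\{i:y_{ir}>\tau\}$.  The values $\tau\ge b$ for which $S_\tau$
contains $i$ form an interval of length $y_{ir}-b$.  Those for which
$S_\tau$ contains exactly one of $i,j$ form an interval of length
$|y_{ir}-y_{jr}|$.  By \eqref{eq:cut} and $\sum_i\sigma_{ir}=0$,
\begin{align*}
 \sum_{i<j}w_{ij}|y_{ir}-y_{jr}|
 &=\int_b^\infty w(S_\tau)\,\mathrm d\tau\\
 &\ge\Bigl(p+\frac1p\Bigr)
     \int_b^\infty\sum_{i\in S_\tau}\sigma_{ir}\,\mathrm d\tau
  =\Bigl(p+\frac1p\Bigr)\sum_i\sigma_{ir}y_{ir}.
\end{align*}
Now sum over $r$.  The weights are nonnegative with total $pd$, so
\eqref{eq:contact} yields
\[
 p(2p-1)\ge\sum_{i<j}w_{ij}\norm{y_i-y_j}
 \ge\Bigl(p+\frac1p\Bigr)2pR=2(p^2+1)R.
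\]
Therefore
\[
 1-R\ge\frac{p+2}{2(p^2+1)}\ge\frac1{2p-2},
\]
where the last step is $(p+2)(p-1)-(p^2+1)=p-3\ge0$.
This contradicts our assumption on $R$.
\end{proof}

\begin{remark}
If $\sigma_i$ and $\sigma_j$ differ in $h_{ij}$ coordinates, then
$w_{ij}=(h_{ij}-1)/(p-1)$.  Running the same computation with weights
proportional to $h_{ij}$ gives $2pR\le p^3(2p-1)/(p^3+p-1)$.  This is the
bound in \cite[Lemma~3.1]{Li2026}, and at $p=3$ it is $135/29$, just
above the required $9/2$.  Because the sign vectors are distinct, one
can subtract $1$ from every $h_{ij}$ and keep the weights nonnegative.
Doing so lowers the bound at $p=3$ to exactly $9/2$.
\end{remark}

\section{Hadamard matrices and sharpness}

For completeness we include the classical example that matches the upper
bound; see \cite{Dolnikov1987} and \cite[\S7]{Li2026}.

\begin{proof}[Proof of Corollary~\ref{cor:hadamard}]
The inclusion of $\ell_1^d$ in $\ell_1^{d+1}$ preserves diameters.  It
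also preserves radii, since setting the last coordinate of a center to
zero does not increase its distance to any point of $\ell_1^d$.  Thus
$J(\ell_1^d)$ is nondecreasing in $d$.  By Theorem~\ref{thm:main}, it
remains to prove $J(\ell_1^{n-1})\ge(n-1)/n$ for $n=4k$.

Take a Hadamard matrix of order $n$ with first column all ones, and let
$\sigma_1,\dots,\sigma_n$ be its rows with the first entry removed.  By
orthogonality of the rows and of the columns, any two of these vectors
differ in $n/2$ places, and their sum is zero.  So the points
$x_i=\sigma_i/n$ form a set of diameter one, and for every
$c\in\R^{n-1}$,
\[
 \max_i\norm{x_i-c}\ge\frac1n\sum_{i=1}^n\ip{\sigma_i}{x_i-c}
 =\frac{n-1}{n}.
\]
The Hadamard matrix of order four gives $J(\ell_1^5)=3/4$.
\end{proof}

\end{document}
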